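\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\amax}{a_{\max}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\nb}{\bar n}

\title{Proving the discontinuity of out-of-equilibrium phase transitions
in a system with long-range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Started from a waterbag distribution, the ferromagnetic Hamiltonian Mean
Field (HMF) model ends up strongly or weakly magnetized, depending on its
energy $U$. The order of this out-of-equilibrium transition has so far been
inferred from simulations or from assumptions on the final state. It is
treated here as an initial value problem for the Vlasov equation, with no
assumption on the transient. The main tool is a Newton equation for a corrected
magnetization, whose error is controlled at all times by the conserved energy.
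For rectangular waterbags of small initial magnetization $M_0>0$, we prove that
the peak and the time-asymptotic amplitudes of the magnetization are
discontinuous in $U$. The first has a jump of order one within
$O(M_0^{1/3})$ of $U=7/12$. For waterbags bounded by pendulum orbits and any
$0<M_0<1/3$, the time-asymptotic amplitude is proved to jump across an exact
transition line. Finally, the second order mechanism proposed by Firpo, in which
two waves merge at finite amplitude and sweep an ergodic region, is shown to
violate self-consistency.
\end{abstract}

\section{Introduction}

Plasmas, stellar systems and other systems with long-range forces can stay far
from thermal equilibrium for times that diverge with the number $N$ of
particles. Which quasistationary state (QSS) is selected by a given initial
condition is a dynamical question. Its standard testing ground is the
ferromagnetic HMF model \cite{Antoni95},
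\begin{equation}
H=\sum_{i=1}^N\frac{p_i^2}{2}
+\frac1{2N}\sum_{i,j=1}^N\left[1-\cos(\theta_i-\theta_j)\right].
\end{equation}
The initial conditions considered below are invariant under
$(\theta,p)\to(-\theta,-p)$, so that the magnetization keeps a fixed axis. For
$N\to\infty$ the normalized distribution function then obeys
\begin{equation}
\partial_tf+p\,\partial_\theta f-M(t)\sin\theta\,\partial_pf=0,
\qquad M(t)=\iint f\cos\theta\,d\theta\,dp .
\label{vlasov}
\end{equation}
The solution is global and unique \cite{BraunHepp}. It is transported by a
smooth area-preserving flow and conserves
$U=\iint fp^2/2\,d\theta\,dp+(1-M^2)/2$.

The QSSs undergo phase transitions when $U$ is varied. Firpo \cite{Firpo09}
approached them as an initial value problem. In that work the late-time force is
taken to be a static wave of amplitude $a$ below the transition, and a standing
wave of amplitude $a$ and frequency $\omega$ above it. A second order transition
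is identified with the limit $\omega\to0$ at $a>0$, where separatrix crossings
make part of the phase space ergodic. The first order regime at small initial
magnetization appears as a failure of this continuous matching. The calculation
discards the transient force and, as acknowledged there, gives transition
energies that are too low.

The aim of this Letter is to obtain such transitions from Eq.~(\ref{vlasov})
itself, keeping the whole transient and postulating no asymptotic form. We prove
that a discontinuous transition occurs for rectangular waterbags of small initial
magnetization. We then locate one exactly for a second family of waterbags.
Last, we rule out the continuous mechanism of Ref.~\cite{Firpo09}, whatever the
initial magnetization.

\section{Numerical evidence and earlier theory}

Most simulations start from the rectangular waterbag
\begin{equation}
f_0=\frac{1}{4\Delta p\,\Delta\theta}
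\quad\text{for }|p|\le\Delta p,\ |\theta|\le\Delta\theta,
\qquad f_0=0\ \text{otherwise},
\label{rect}
\end{equation}
for which $M_0=\sin\Delta\theta/\Delta\theta$ and
$U=\Delta p^2/6+(1-M_0^2)/2$. At $M_0=0$ it is stationary, and linearly unstable
for $U<7/12$ \cite{Yamaguchi04}. For $M_0>0$, Lynden-Bell's statistics and early
simulations indicated a first order transition at small $M_0$ and a second order
one above $M_0\approx0.15$ \cite{Chavanis06,Antoniazzi07}. Two
counter-propagating clusters were found on the high energy side
\cite{Bachelard08}. Later simulations and the core-halo ansatz pointed to a first
order transition at larger $M_0$ as well \cite{Pakter11,Levin14}. Approximate
equations of motion for the bunch or its magnetization were proposed in
Refs.~\cite{Levin14,Santini}.

For homogeneous states with a flat top, formal expansions and simulations give a
discontinuous bifurcation \cite{Balmforth,YB23,YB25}. Whether such an analysis
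determines the order and the location of the phase transition is currently
disputed \cite{Comment,Reply}. The rigorous results concern a different question,
namely damping, stability or instability near a given steady state
\cite{FaouRousset,LLM,FRS,Bian}. We know of no earlier proof that the
magnetization is discontinuous in $U$ at a fixed $M_0>0$.

\section{Time-asymptotic discontinuity}

We use the two order parameters
\begin{equation}
\amax=\sup_{t\ge0}|M(t)|,\qquad a=\limsup_{t\to\infty}|M(t)| .
\end{equation}
Both are defined whether or not the system relaxes. The first is akin to the peak
height recorded in simulations \cite{Yamaguchi04,YB25}. The second equals the
wave amplitude of Ref.~\cite{Firpo09} in both of the asymptotic forms considered
there. By the jump of a function at a point we mean its oscillation at that
point.

\medskip\noindent\textbf{Theorem 1.} \emph{There are positive constants $m_*$,
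$M_*$, $C_*$ such that, for the waterbags (\ref{rect}) with $0<M_0<M_*$:}
\begin{enumerate}
\item[(i)] \emph{if $U\ge7/12+M_0^{1/2}$, then $\amax\le M_0^{1/4}$;}
\item[(ii)] \emph{if $U\ge0.55$, neither $\amax$ nor $a$ lies in the interval
$(15M_0^{1/4},m_*)$;}
\item[(iii)] \emph{if $0.55\le U\le7/12-C_*M_0^{1/3}$, then $\amax\ge m_*$;}
\item[(iv)] \emph{at fixed $M_0$, $a$ has a jump of at least $M_0^{1/2}/20$ at
some energy in $(1/2,\,7/12+M_0^{1/2}]$.}
\end{enumerate}

Items (i)--(iii) show that $\amax$ jumps by at least $m_*-15M_0^{1/4}$ at
$U_c=\sup\{U:\amax\ge m_*\}$, and that
\begin{equation}
-C_*M_0^{1/3}\le U_c-\tfrac7{12}\le M_0^{1/2}.
\end{equation}

The second family is built from the functions
\begin{equation}
P(k)=\av{\sqrt{1+k\cos\theta}},\qquad
kQ(k)=\av{\cos\theta\sqrt{1+k\cos\theta}},
\end{equation}
where $\av{\cdot}$ is the average over the circle. As checked below, $M=kQ/P$ is
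a smooth increasing bijection from $-1<k<1$ onto $-1/3<M<1/3$. Set
\begin{equation}
\nb(\theta;M)=\frac{\sqrt{1+k\cos\theta}}{P(k)},\qquad
\av{\nb}=1,\qquad\av{\nb\cos\theta}=M,
\end{equation}
and consider, for $b>0$,
\begin{equation}
f_0=\frac1{4\pi b}\quad\text{for }|p|\le b\,\nb(\theta;M_0),
\qquad f_0=0\ \text{otherwise}.
\label{pend}
\end{equation}
This waterbag is bounded by two rotating pendulum orbits. Its magnetization is
$M_0$ and its energy increases with $b$.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $0<M_0\le m_1<1/3$, let $k$
correspond to $M_0$, and put}
\begin{equation}
U_c(M_0)=\frac12+\frac{M_0}{3k}-\frac{M_0^2}{6}.
\label{line}
\end{equation}
\emph{For the waterbags (\ref{pend}), $|M(t)|\le M_0$ at all times if $U\ge U_c$,
and $M(t)\ge M_0$ at all times if $U<U_c$. There is $\gamma>0$, depending only on
$m_1$, such that $a\ge M_0+\gamma$ whenever $U<U_c$ and $b\ge1/2$. Hence $a$ and
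$\amax$ jump by at least $\gamma$ at $U_c$.}

\medskip
The line (\ref{line}) runs from $(M_0,U)=(0,7/12)$ to $(1/3,16/27)$. The last
result concerns slow waves near a zero of the field.

\medskip\noindent\textbf{Theorem 3.} \emph{Let $f_\nu$ be a sequence of solutions
of (\ref{vlasov}), uniformly bounded and with uniformly bounded kinetic energy.
Let $\omega_\nu\to0$. Suppose that $m_\nu(\tau)=M_\nu(\tau/\omega_\nu)$ converges
in $C^1$ near $\tau=0$ to a function $m$ with $m(0)=0$ and $m'(0)\ne0$. Let $g$
be a weak-$*$ limit of $f_\nu(\theta,p,\tau/\omega_\nu)$. Then there is no strip
$|p|<p_1$ in which $g$ is independent of $(\theta,p)$ for almost all $\tau$ near
$0$.}

\section{Analysis}

Let $1/(4\pi b)$ be the height of the waterbag, so that $0\le f\le1/(4\pi b)$ at
all times. Define
\[
(n,\,j,\,\Pi)=2\pi\int(1,\,p,\,p^2)\,f\,dp ,
\]
so that $\av n=1$, $\av{n\cos\theta}=M$ and $U=\av\Pi/2+(1-M^2)/2$. For any
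smooth function $\xi(\theta)$, the characteristics give
\begin{equation}
\frac{d}{dt}\av{n\xi}=\av{j\,\partial_\theta\xi},\qquad
\frac{d}{dt}\av{j\xi}=\av{\Pi\,\partial_\theta\xi}-M\av{n\xi\sin\theta}.
\label{balance}
\end{equation}
At a given $\theta$, the velocity variance is least when $f$ fills an interval at
its maximal height. Therefore
\begin{equation}
R\equiv\Pi-\tfrac13b^2n^3\ge j^2/n ,
\label{bathtub}
\end{equation}
where $j^2/n$ is read as zero if $n=0$.

\subsection{Minimal energy at given magnetization}

The static picture recalled in this subsection is that of the waterbag, or
Fermi, steady states \cite{Chavanis06,ChavanisFermi}. We derive the few facts
that are needed.

The binomial series gives $P=1-\sum_{i\ge1}P_ik^{2i}$ and
$Q=\frac14+\sum_{i\ge1}Q_ik^{2i}$, with
\[
P_i=-\binom{1/2}{2i}\av{\cos^{2i}\theta}>0,\qquad
\frac{Q_i}{P_i}=\frac{4i-1}{4i+4}\ge\frac38,\qquad P_1=\frac1{16}.
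\]
On $0\le k\le1$, $P$ decreases and $Q/P$ increases, up to the values
$P(1)^2=8/\pi^2$ and $Q(1)/P(1)=1/3$. This proves the claim made about $M=kQ/P$.
It also gives $(PQ)'\ge P\,|P'|\,(\frac38-\frac13)>0$ for $0<k<1$. Hence the odd
function $\chi(M)=k/(2P^2)$ and the even function $\beta(M)=M/\chi=2PQ$ both
increase on $[0,1/3)$, with
\begin{equation}
\chi=2M+O(M^3),\qquad
\beta=\tfrac12+\tfrac14M^2+O(M^4),\qquad \beta<\frac{16}{3\pi^2}<1 .
\label{expansion}
\end{equation}

By construction, $\nb^2/2=e(M)+\chi(M)\cos\theta$ with $e=1/(2P^2)$. It follows
that $d\av{\nb^3}/dM=6\chi$. Thus the even function
\begin{equation}
V(M)=\tfrac16b^2\av{\nb^3}+\tfrac12(1-M^2)
\quad\text{satisfies}\quad
V'=b^2\chi-M=\chi\,(b^2-\beta).
\label{V}
\end{equation}

Whenever $|M(t)|<1/3$, put $w=n-\nb(\cdot\,;M(t))$. Then
$\av w=\av{w\cos\theta}=0$, and so $\av{\nb^2w}=0$. Expanding $n^3$ gives
\begin{equation}
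\Pi=\tfrac13b^2\nb^3+b^2\nb^2w+S,\qquad
S=R+\tfrac13b^2w^2(n+2\nb)\ge0 .
\label{split}
\end{equation}
Averaging over $\theta$, we find that the excess energy is nonnegative:
\begin{equation}
D\equiv U-V(M)=\tfrac12\av S\ge0 .
\label{D}
\end{equation}
Moreover, by (\ref{balance}), (\ref{bathtub}) and the Cauchy--Schwarz inequality,
\begin{equation}
\dot M^2\le\av{|j|}^2\le2D,\qquad
\av{w^2}\le\frac{3D}{b^2\min\nb}.
\label{control}
\end{equation}

\subsection{A Newton equation valid at all times}

Inequality (\ref{D}) confines $M$ to the wells of $V$, as in the potential well
method \cite{Payne}. It does not force $M$ to move. For that we use a virial
identity along the curve of minimizers $\nb$, an idea that goes back to the
instability theory of solitary waves \cite{GSS}.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $m_2<1/3$ and $1/4\le b^2\le1$.
There is a bounded functional $X$ of the density such that, as long as
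$|M|\le m_2$ and $D\le1$,}
\begin{align}
|\ddot X+V'(M)|&\le C\left(|V'(M)|\sqrt D+D\right),\label{newton}\\
|X-2M|&\le C|M|\left(|M|+\sqrt D\right).\label{close}
\end{align}
\emph{The constant $C$ depends only on $m_2$.}

\medskip\noindent\emph{Proof.} Insert (\ref{split}) in (\ref{balance}) and use
$\nb\,\partial_\theta\nb=-\chi\sin\theta$. An integration by parts gives the
exact identity
\begin{equation}
\frac{d}{dt}\av{j\xi}=V'(M)\av{n\xi\sin\theta}
+b^2\av{w\,\nb\,\partial_\theta(\nb\xi)}+\av{S\,\partial_\theta\xi}.
\label{virial}
\end{equation}
Taking $\xi=-\sin\theta$ shows that $|\ddot M|\le|V'|+C\sqrt D$.

The term linear in $w$ can be removed by a better choice of $\xi$. Define
\[
\phi(\theta;M)=-\frac1{\nb}\int_0^\theta\partial_M\nb\,d\theta',
\qquad\text{so that}\qquad
\partial_M\nb+\partial_\theta(\nb\phi)=0 .
\]
This function is smooth, periodic and odd in $\theta$. Since
$\nb\,\partial_\theta(\nb\phi)=-e'-\chi'\cos\theta$ is orthogonal to $w$, the
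middle term of (\ref{virial}) vanishes for $\xi=\phi$. Differentiating
$\av{\nb\cos\theta}=M$ also gives $\av{\nb\phi\sin\theta}=-1$.

Let $\psi(\theta;M)$ be the primitive of $\phi$ in $\theta$ with zero mean, and
set
\[
X=\Psi(M)+\av{w\psi},\qquad \Psi(0)=0,\qquad
\Psi'=\av{\nb\phi^2}=\av{\psi\,\partial_M\nb}.
\]
This is bounded because $\av{|w|}\le2$. Differentiating along the solution gives
$\dot X=\av{j\phi}+\dot M\av{w\,\partial_M\psi}$, and then
\begin{align*}
\ddot X={}&-V'+V'\av{w\phi\sin\theta}+\av{S\,\partial_\theta\phi}
+2\dot M\av{j\,\partial_M\phi}\\
&+\ddot M\av{w\,\partial_M\psi}
+\dot M^2\av{w\,\partial_M^2\psi-\partial_M\nb\,\partial_M\psi}.
\end{align*}
By (\ref{D}), (\ref{control}) and the bound on $\ddot M$, every term after the
first is $O(|V'|\sqrt D+D)$. This proves (\ref{newton}).

At $M=0$ one has $\phi=-2\sin\theta$, $\psi=2\cos\theta$ and $\Psi'=2$. Thus
$\Psi=2M+O(M^2)$ and $\av{w\psi}=\av{w(\psi-2\cos\theta)}=O(|M|\sqrt D)$, which
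proves (\ref{close}). \hfill$\square$

\medskip
No regularity of $f$ has been used, so the lemma survives the filamentation of
the waterbag. It is exploited through the following convexity argument.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $f_0$ be even in $p$, and let
$\ell,m,c>0$. Suppose that, whenever $|M|<m$, a $C^2$ quantity $X(t)$ has the
sign of $M$ and satisfies $|M|\le|X|\le3|M|$. Suppose also that
$\operatorname{sgn}(M)\ddot X\ge c$ whenever $\ell\le|M|<m$. Then neither $a$ nor
$\amax$ lies in $(3\ell,m)$.}

\medskip\noindent\emph{Proof.} If $a<m$, then $|M|<m$ for $t$ beyond some $t_0$.
On each connected component of $\{t>t_0:|X|>3\ell\}$, the function $|X|$ is
bounded and has second derivative at least $c$. Such a component cannot be
unbounded. By convexity, it cannot have $|X|=3\ell$ at both ends either. It must
therefore start at $t_0$ and end at a finite time, whence $a\le3\ell$.

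If $\amax<m$, the same argument applies on the whole time axis, because
$M(-t)=M(t)$. No component can then exist, and $\amax\le3\ell$. \hfill$\square$

\section{Nature of the out-of-equilibrium phase transition}

We now prove Theorem 1. Write $\delta=M_0$, which is assumed small throughout,
and $x=\Delta\theta/\pi=1-\delta+O(\delta^2)$. Then $b=x\Delta p$, and $U$ is a
continuous increasing function of $b$ at fixed $\delta$.

The homogeneous waterbag $f_*$, equal to $1/(4\pi b)$ on $|p|\le b$, has energy
$V(0)=1/2+b^2/6$. The offset $\cE=U-V(0)$ is
\begin{equation}
\cE=\tfrac16b^2(x^{-2}-1)-\tfrac12\delta^2,\qquad
-\tfrac12\delta^2\le\cE\le\tfrac38b^2\delta-\tfrac12\delta^2 .
\label{offset}
\end{equation}
With $\varepsilon=b^2-1/2$ one has $U-7/12=\varepsilon/6+\cE$. In particular
$U\ge0.55$ implies $b^2\ge1/4$, and $U\ge7/12+\sqrt\delta$ implies
$\varepsilon\ge4\sqrt\delta$. By (\ref{expansion}), we can choose $m_*\le1/4$ so
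small that
\[
\chi\ge M,\qquad \tfrac15M^2\le\beta-\tfrac12\le M^2
\qquad\text{for }0\le M\le m_* .
\]

\subsection{High energies}

Let $\varepsilon\ge4\sqrt\delta$. For $0\le M\le\delta^{1/4}$, Eq.~(\ref{V})
gives $V'\ge3\varepsilon M/4$. Hence
\[
V(\pm\delta^{1/4})-V(0)\ge\tfrac38\varepsilon\sqrt\delta
>\tfrac38(\tfrac12+\varepsilon)\delta\ge\cE .
\]
By (\ref{D}), $M(t)$ never reaches $\pm\delta^{1/4}$. This proves (i), and also
(ii) in this range of energies.

\subsection{Forbidden amplitudes}

Let $1/4\le b^2\le1/2+4\sqrt\delta$, and put $G=-V'=\chi\,(\beta-b^2)$. For
$|M|\le m_*$ one has $D\le\cE+M^2/2\le\delta+m_*^2/2$. After decreasing $m_*$,
Eq.~(\ref{close}) shows that $X$ has the sign of $M$ and that
$|M|\le|X|\le3|M|$.

On $M>0$, the function $G$ increases wherever it is positive. If $G(M)>0$, it
follows that
\[
D=\cE+\int_0^MG\le\delta+MG(M).
\]
Insert this in (\ref{newton}), decrease $m_*$ once more, and use the parity of
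$V$ for $M<0$. We obtain
\begin{equation}
\operatorname{sgn}(M)\ddot X\ge\tfrac12G(|M|)-C_1\delta
\qquad\text{if }|M|\le m_*\text{ and }G(|M|)>0 .
\label{push}
\end{equation}
Here $m_*$ and $C_1$ are independent of $b$ and $\delta$. Lemma 2 therefore
applies, with $m=m_*$, to any $\ell<m_*$ such that $G(\ell)\ge4C_1\delta$.

For $\ell=5\delta^{1/4}$ one has
$G(\ell)\ge\ell\,(\ell^2/5-4\sqrt\delta)=5\delta^{3/4}\ge4C_1\delta$. This
completes the proof of (ii).

\subsection{Low energies}

Let $b^2=1/2-\lambda^2$ with $\delta^{1/3}\le\lambda^2\le1/4$, and suppose that
$\amax<m_*$. Now $G(M)\ge\lambda^2M$, so we may take
$\ell=4C_1\delta/\lambda^2$. This gives
\begin{equation}
|M(t)|\le12C_1\delta/\lambda^2\qquad\text{for all }t.
\label{apriori}
\end{equation}
We show that the unstable mode of $f_*$ makes this impossible, unless $\lambda$
is small.

Consider the real quantity
\[
Z(t)=\operatorname{Re}\iint\frac{e^{i\theta}}{\lambda-ip}\,f\,d\theta\,dp,
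\qquad |Z|\le1/\lambda .
\]
Along the characteristics, it obeys the exact equation
\[
\dot Z=\lambda Z+M\mathcal N[f],\qquad
\mathcal N[f]=-1-\operatorname{Re}\iint
\frac{ie^{i\theta}\sin\theta}{(\lambda-ip)^2}\,f\,d\theta\,dp .
\]
Direct integration gives $\mathcal N[f_*]=-1+1/[2(\lambda^2+b^2)]=0$.
Consequently
\[
|\mathcal N[f]|\le\iint\frac{|f-f_*|}{\lambda^2+p^2}\,d\theta\,dp .
\]

The difference $f-f_*$ has zero integral and has the sign of $p^2-b^2$. Hence
\begin{equation}
Y\equiv\iint|f-f_*|\,|p^2-b^2|\,d\theta\,dp
=\av\Pi-\tfrac13b^2=2\cE+M^2 .
\label{Y}
\end{equation}
By (\ref{offset}) and (\ref{apriori}), $Y\le2\delta$. The region $|p|\le b/2$
contributes at most $4Y/(3b^2\lambda^2)$ to the bound on $|\mathcal N|$. The rest
contributes at most $(4/b^2)\iint|f-f_*|$. Splitting this last integral at
$||p|-b|=\sqrt Y$ bounds it by $3\sqrt Y/b$. Altogether,
$|\mathcal N|\le C\sqrt\delta$.

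Since $Z$ is bounded,
\[
Z(0)=-\int_0^\infty e^{-\lambda t}M\mathcal N\,dt,
\qquad\text{so that}\qquad |Z(0)|\le C\delta^{3/2}/\lambda^3 .
\]
On the other hand, the rectangle has $1/2\le\Delta p\le1$, and
\[
Z(0)=\delta\,\frac{\arctan(\Delta p/\lambda)}{\Delta p}\ge\frac{\pi\delta}4 .
\]
Thus $\amax<m_*$ requires $\lambda^2\le C\delta^{1/3}$. In view of
(\ref{offset}), this proves (iii).

\subsection{Time-asymptotic amplitude}

To prove (iv), the forbidden interval must be continued to $b\le1/2$. Put
$u=n-1$. As in (\ref{split}), $\Pi=b^2/3+b^2u+S_0$ with $S_0\ge2b^2u^2/3$ and
$\av{S_0}=Y$. Equation (\ref{balance}) then yields
\[
\ddot M=\left(\tfrac12-b^2-\tfrac12\av{u\cos2\theta}\right)M-\av{S_0\cos\theta}.
\]
Suppose that $|M|\le b/10$. Then $Y\le b^2\delta+M^2\le b^2/75$, so that
$\av{u^2}\le1/50$ and $|\av{u\cos2\theta}|\le1/10$. Since also $|M|\le1/20$,
\[
\operatorname{sgn}(M)\ddot M\ge\tfrac15|M|-M^2-b^2\delta
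\ge\tfrac3{20}|M|-b^2\delta .
\]
Lemma 2, applied to $X=M$ with $\ell=10b^2\delta$, shows that $a$ avoids the
interval $(30b^2\delta,\,b/10)$.

At $b=\sqrt\delta$, Eq.~(\ref{offset}) gives $\cE\le-\delta^2/8$. Since $Y\ge0$,
we get $|M(t)|\ge\delta/2>30b^2\delta$ at all times. Therefore $a\ge b/10$ for
this value of $b$, which corresponds to an energy above $1/2$.

Finally, consider the continuous curve $c(b)=\min(b/20,\,m_*/2)$ for
$b\ge\sqrt\delta$. It lies inside a forbidden interval for every $b$: the one
just found if $b\le1/2$, and that of (ii) if $b\ge1/2$. The amplitude $a$ is
above this curve at $b=\sqrt\delta$. By (i), it is below the curve for
$U\ge7/12+\sqrt\delta$. At $b_c=\sup\{b:a>c(b)\}$ it must therefore jump over a
forbidden interval. These intervals, and their intersection at $b=1/2$, are all
wider than $\sqrt\delta/20$. This proves (iv). \hfill$\square$

\section{Derivation of an exact transition line}

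We turn to Theorem 2. The waterbag (\ref{pend}) has $D=0$ initially. Since
$\av{\nb^3}=(1+kM_0)/P^2$, its energy is
\[
U=V(M_0)=\frac{b^2(1+kM_0)}{6P^2}+\frac{1-M_0^2}{2}.
\]
Setting $b^2=\beta(M_0)=2PQ$ gives (\ref{line}). For this value of $b$, $f_0$ is
a function of $p^2/2-M_0\cos\theta$ and is stationary.

If $U>U_c$, then $V'(M_0)>0$. Hence $V>U$ just outside $[-M_0,M_0]$, and
(\ref{D}) keeps $M(t)$ in this interval. If $U<U_c$, then $V'(M_0)<0$, and the
same argument gives $M(t)\ge M_0$.

It remains to show that, in the second case, $M$ keeps making excursions of a
size that does not vanish at the transition. Let $1/4\le b^2<\beta(M_0)$, a range
which contains all energies slightly below $U_c$ because $\beta(M_0)>1/2$. Apply
Lemma 1 with $m_2=(m_1+1/3)/2$, and let $0<\gamma\le m_2-m_1$.

Suppose that $M(t)\le M_0+\gamma$ for all large $t$. On $[M_0,M_0+\gamma]$ the
function $G=-V'$ is positive, increasing and smaller than $1$. Thus
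\[
D=\int_{M_0}^MG\le\gamma\,G(M)\le\gamma ,
\]
and Eq.~(\ref{newton}) gives
\[
\ddot X\ge G(M)\left(1-C\sqrt\gamma-C\gamma\right)\ge\tfrac12G(M_0)>0
\]
if $\gamma$ is small enough, depending only on $m_1$. This contradicts the
boundedness of $X$. Hence $a\ge M_0+\gamma$. \hfill$\square$

\section{The limit $\omega\to0^+$}

Let us first explain why Theorem 3 covers the mechanism of Ref.~\cite{Firpo09}.
Suppose that $M(t)-a\sin\omega t\to0$, with a suitable origin of time. Average
$f$ over more and more successive periods and take a weak limit. The result is a
periodic solution of (\ref{vlasov}) with $M=a\sin\omega t$ exactly, and with the
same bounds on $f$ and on the kinetic energy.

This solution is invariant under the period map, so it is uniform on any ergodic
region. In Ref.~\cite{Firpo09}, that region is, as $\omega\to0$, the whole domain
swept by the separatrix. Near a zero of the field this domain contains a strip
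around $p=0$. A sequence of such states with $\omega\to0$ and $a\to a_c>0$ is
what Theorem 3 forbids.

\subsection{Pendulum averages}

Consider a rotating orbit $p^2/2-M\cos\theta=h>|M|$ and put $k=M/h$. Its signed
action is $J=\av p=\pm\sqrt{2h}\,P(k)$. Let
$L(k)=\av{(1+k\cos\theta)^{-1/2}}=P-2kP'$. The time average $\sigma$ of
$\cos\theta$ on the orbit depends only on $s=M/J^2$, through
\begin{equation}
s=\frac{k}{2P^2},\qquad\frac{ds}{dk}=\frac{L}{2P^3},\qquad
\sigma=\frac1k\left(\frac PL-1\right).
\label{sigma}
\end{equation}
Thus $\sigma(s)=\sum_{l\ge1}\sigma_ls^l$ has a radius of convergence $r>0$. We
claim that
\begin{equation}
\sum_{l:\ \sigma_l\ne0}\frac1l=\infty .
\label{dense}
\end{equation}

As $k\to1$, one has $s\to\pi^2/16$, while $L$ diverges like $-\log(1-k)$ and
$L'$ like $1/(1-k)$. By (\ref{sigma}), $d\sigma/ds$ is unbounded, so
$r\le\pi^2/16$.

On the imaginary axis $k=iy$, $y>0$, both $P$ and $L$ are analytic, real and
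positive. Indeed, $\theta\to\theta+\pi$ conjugates their integrands, which have
positive real parts. Furthermore
\[
P(iy)^2\le\tfrac12\av{1+\sqrt{1+y^2\cos^2\theta}}\le1+y/\pi .
\]
Hence $s$ moves monotonically along the imaginary axis and covers the segment
$[0,i\pi/2)$, along which $\sigma$ continues analytically. In particular $ir$ is
a regular point of the series.

Fabry's gap theorem \cite{Remmert} states that a power series whose successive
exponents satisfy $l_i/i\to\infty$ is singular at every point of its circle of
convergence. If the sum (\ref{dense}) were finite, the exponents of $\sigma$
would satisfy this condition. This proves the claim.

\subsection{Failure of self-consistency}

Suppose that $g=c(\tau)$ on a strip $|p|<p_1$, and put $J_1=p_1/4$. Restrict
$\tau$ to a neighborhood of $0$ so small that $|m|<rJ_1^2/2$ and that the band
between the orbits $J=\pm2J_1$ lies in the strip. The bound on the kinetic energy
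ensures that $g$ has unit mass and magnetization $m(\tau)$ for almost all $\tau$.

In the variable $\tau$, the time derivative in (\ref{vlasov}) is multiplied by
$\omega_\nu$. In the limit, $p\,\partial_\theta g-m\sin\theta\,\partial_pg=0$ in
the sense of distributions. Thus $g=F(J,\tau)$ for $|J|>J_1$.

Next, let $\Phi$ be smooth with compact support in $|J|>J_1$. With $J$ computed
in the instantaneous field $m_\nu$, one has exactly
\[
\frac{d}{d\tau}\iint f_\nu\,\Phi(J)\,d\theta\,dp
=m_\nu'\iint f_\nu\,\Phi'(J)\,\partial_MJ\,d\theta\,dp .
\]
Here $\partial_MJ=(\sigma-\cos\theta)\,\partial J/\partial h$ is taken at fixed
$(\theta,p)$, and its time average vanishes on each orbit. The weak limit of the
right-hand side is therefore zero, and $F$ does not depend on $\tau$. Neither does
$c$, since $c=F(J)$ for $J_1<J<2J_1$.

The integral of $\cos\theta$ over the band between the orbits $J=\pm\Lambda$ is
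$O(1/\Lambda)$. Subtracting $c$ from $g$ on this band and letting
$\Lambda\to\infty$, we can write the self-consistency condition as
\begin{equation}
m=2\pi\int_{J_1}^\infty B(J)\,\sigma(m/J^2)\,dJ,\qquad
B(J)=F(J)+F(-J)-2c .
\end{equation}
The function $B$ is bounded, and this identity holds on an interval of values of
$m$. Comparing powers of $m$ gives $\int_{J_1}^\infty BJ^{-2l}\,dJ=0$ for every
$l\ge2$ with $\sigma_l\ne0$.

In the variable $z=J^{-2}$, the finite measure $BJ^{-2}dJ$ thus annihilates the
corresponding powers $z^{l-1}$. M\"untz's theorem \cite{Rudin} states that
positive integer powers whose exponents have a divergent sum of reciprocals span
a dense subspace of the continuous functions on $[0,J_1^{-2}]$ that vanish at
$0$. By (\ref{dense}), $B=0$ almost everywhere.

Since $F$ is nonnegative and integrable, this forces $c=0$ and $F=0$. Then $g=0$,
which contradicts its unit mass. \hfill$\square$

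\section{Conclusion}

Discontinuous out-of-equilibrium transitions of the HMF model follow from the
Vlasov equation alone. Near threshold, the magnetization obeys a Newton equation
in the potential $V$, and the remaining degrees of freedom have too little energy
to stop it once it has passed the top of $V$. A whole range of amplitudes is then
forbidden at every time scale. For rectangular waterbags of small $M_0$, this
proves the discontinuity for which Ref.~\cite{Firpo09} found an indirect sign.
For waterbags bounded by pendulum orbits it gives the exact line (\ref{line}). On
the other hand, two waves that sweep an ergodic region cannot merge continuously
into a static wave of finite amplitude.

Several points remain open. The constants $m_*$, $M_*$ and $\gamma$ have not been
optimized or evaluated. For rectangles, the jump of $\amax$ is located near
$7/12$, but that of $a$ is only placed in $(1/2,\,7/12+M_0^{1/2}]$. Locating it
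as well would require excluding a permanent return to the vicinity of the
unstable homogeneous state. The jumps proved here concern amplitudes rather than
time averages, a distinction stressed in Ref.~\cite{Comment}, although the low
energy phase of Theorem 2 does have $M(t)\ge M_0$ at all times. Finally, for
rectangles of large $M_0$, Theorem 3 removes one mechanism without settling the
order of the transition. It does not exclude slow waves whose distribution stays
nonuniform in the swept region, for instance because of stability islands
\cite{Neishtadt}.

\end{document}
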